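\documentclass[letterpaper,10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[bookmarks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Zz}{\mathcal{Z}}

\begin{document}

\title{Ulrich bundles on rational normal scrolls via relative syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
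We give a short elementary proof of the theorem of Aprodu, Huh, Malaspina and Pons-Llopis describing all Ulrich bundles on a smooth rational normal scroll, including the stability of the bundles of relative differential forms. It rests on the observation that the twisted kernel of the relative evaluation map of an Ulrich bundle is again Ulrich.
\end{abstract}

\maketitle

\section{Introduction}

Ulrich bundles are the arithmetically Cohen-Macaulay bundles whose module of sections has as many generators as the rank allows. They have been constructed on many varieties since the work of Eisenbud and Schreyer \cite{ES}, but a description of all of them is rarely available. The smooth varieties of minimal degree are an exception. For quadrics and the Veronese surface the answer is classical. For a rational normal scroll $\pi:S\to\PP^1$ of dimension $n+1$, with hyperplane class $H$ and fibre $F$, it is the main theorem of Aprodu, Huh, Malaspina and Pons-Llopis \cite{AHMP}: the bundles
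\[
\Uu_i=\Omega^i_{S|\PP^1}((i+1)H-F),\qquad 0\le i\le n,
\]
are stable, and the Ulrich bundles are exactly their iterated extensions, taken in increasing order of $i$. The case of surfaces is due to Faenzi and Malaspina \cite{FM}.

The proof in \cite{AHMP} takes a full exceptional collection of length $2n+2$ on $S$, mutates it and computes its dual collection. The associated Beilinson spectral sequence is then shown to degenerate by a study of the morphisms between twists of the $\Uu_i$, which also gives the stability. The same method is used in \cite{Ma}. For surfaces, Di Gennaro and Malaspina \cite[Section 3]{DM} avoid derived categories by means of an adapted notion of regularity. We know of no such proof in higher dimension.

In this article we prove the whole theorem with one operation,
\[
\Phi\Vv=\ker(\pi^*\pi_*\Vv\to\Vv)\otimes\Oo_S(H).
\]
It preserves Ulrich bundles and sends $\Uu_i$ to $\Uu_{i+1}$. Applied to the Ulrich dual of $\Vv$, it produces an exact sequence
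\[
0\to\Uu_0^{\oplus m}\to\Vv\to\Phi\Ww\to0
\]
with $\Ww$ Ulrich. Iterating this sequence gives the filtration, and counting how many applications of $\Phi$ kill a bundle gives the stability. We need no derived category, resolution of the diagonal or Beilinson spectral sequence, whether absolute or relative. Nor do we use Bott's formula or compute any morphisms between the $\Uu_i$. The argument is valid in every characteristic.

The operation $\Phi$ is not new. It is the first step of Quillen's canonical resolution of a relatively regular sheaf on a projective bundle \cite[\S 8]{Qu}, and in that setting its exactness and nilpotence are due to him; we reprove them in the form we need. Ordinary syzygies are known to be closely tied to Ulrich modules over rings of minimal multiplicity, see \cite{KT}, and dualizing a syzygy of the dual is a standard device for Cohen-Macaulay modules. The subbundle $\Uu_0^{\oplus m}$ is also the starting point of \cite{DM}. What we add is that $\Phi$ preserves the Ulrich property, and that the quotient $\Vv/\Uu_0^{\oplus m}$ lies in its image.

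The article is organized as follows. Section \ref{sec2} recalls the general facts on Ulrich bundles that we use. In Section \ref{sec3} we establish the properties of $\Phi$ and deduce the classification, Theorem \ref{main}.

\section{Preliminaries}\label{sec2}

We work over an algebraically closed field. A sheaf is called \emph{acyclic} if all of its cohomology groups vanish, $H^0$ included. Let $X$ be a smooth projective variety of dimension $d$ with a very ample divisor $H$.

\begin{definition}
A vector bundle $\Vv$ on $X$ is \emph{Ulrich} if $\Vv(-jH)$ is acyclic for $1\le j\le d$.
\end{definition}

We allow $\Vv=0$. For $\Vv\ne0$ the definition is equivalent to the one in \cite{AHMP}, which asks that $\Vv$ be arithmetically Cohen-Macaulay with $h^0(\Vv(-H))=0$ and $h^0(\Vv)=\deg(X)\operatorname{rank}(\Vv)$; see \cite[Proposition 2.1]{ES} and \cite[Section 2]{CH}. The following properties are immediate.

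\begin{itemize}
\item[(U1)] An extension of Ulrich bundles is Ulrich.
\item[(U2)] An Ulrich bundle is $0$-regular. Hence it is globally generated and has no higher cohomology \cite[Lecture 14]{Mu}.
\item[(U3)] If $\Vv$ is Ulrich, then so is $\Vv^D:=\Vv^\vee\otimes\omega_X((d+1)H)$, by Serre duality.
\item[(U4)] All nonzero Ulrich bundles have the same reduced Hilbert polynomial, since its roots are $-1,\dots,-d$.
\end{itemize}

For the assertions about stability, and only for them, we also use the following general result. Here $\mu$ denotes the slope with respect to $H$.

\begin{theorem}[{\cite[Theorem 2.9]{CH}}]\label{ch}
A nonzero Ulrich bundle $\Vv$ is semistable and $\mu$-semistable. If $\Aa\subset\Vv$ is a subsheaf with $\mu(\Aa)=\mu(\Vv)$ and $\Vv/\Aa$ is torsion-free, then $\Aa$ and $\Vv/\Aa$ are Ulrich bundles.
\end{theorem}

\section{Classification on rational normal scrolls}\label{sec3}

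Fix positive integers $a_0,\dots,a_n$ with sum $c$, put $\Ee=\bigoplus_{i=0}^n\Oo_{\PP^1}(a_i)$, and let $\pi:S=\PP(\Ee)\to\PP^1$ be the corresponding scroll. It is polarized by the tautological class $H$. With $F$ the class of a fibre, we have $\omega_S\cong\Oo_S(-(n+1)H+(c-2)F)$.

Recall that $R^q\pi_*=0$ unless $0\le q\le n$. For a vector bundle $\Gg$ on $\PP^1$ we have $\pi_*\pi^*\Gg=\Gg$ and $R^q\pi_*\pi^*\Gg=0$ for $q>0$, while
\begin{equation}\label{van}
R^q\pi_*\bigl((\pi^*\Gg)(-jH)\bigr)=0\qquad\text{for all $q$ and $1\le j\le n$};
\end{equation}
see \cite[Exercises III.8.3 and III.8.4]{Ha}. As the base is a curve, the cohomology of a coherent sheaf $\Aa$ on $S$ is given by the Leray exact sequences
\begin{equation}\label{leray}
0\to H^1(\PP^1,R^{q-1}\pi_*\Aa)\to H^q(S,\Aa)\to H^0(\PP^1,R^q\pi_*\Aa)\to0.
\end{equation}

\begin{lemma}\label{shift}
Let $0\le j\le n$, and let $\Aa_0,\dots,\Aa_j$ be vector bundles on $S$ linked by exact sequences
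\[
0\to\Aa_k(-H)\to\pi^*\Gg_k\to\Aa_{k-1}\to0\qquad(1\le k\le j),
\]
where the $\Gg_k$ are vector bundles on $\PP^1$. Then for every $q\in\ZZ$
\[
R^q\pi_*\bigl(\Aa_0(-H)\bigr)\cong R^{q+j}\pi_*\bigl(\Aa_j(-(j+1)H)\bigr).
\]
\end{lemma}

\begin{proof}
Twist the $k$-th sequence by $-kH$. By \eqref{van}, the connecting maps in its long exact sequence of direct images are isomorphisms. Compose them.
\end{proof}

Let $\Vv$ be an Ulrich bundle on $S$. The sheaf $\pi_*\Vv$ is torsion-free, so it is a vector bundle. The evaluation map $\pi^*\pi_*\Vv\to\Vv$ is surjective by (U2). We define the vector bundle $\Phi\Vv$, functorially in $\Vv$, by the exact sequence
\begin{equation}\label{syz}
0\to(\Phi\Vv)(-H)\to\pi^*\pi_*\Vv\to\Vv\to0.
\end{equation}

\begin{lemma}\label{phi}
Let $\Vv$ be an Ulrich bundle on $S$.
\begin{itemize}
\item[(i)] $\Phi\Vv$ is Ulrich.
\item[(ii)] $R^q\pi_*(\Vv(-H))=0$ for $q>0$.
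\item[(iii)] $\Phi$ preserves short exact sequences of Ulrich bundles.
\item[(iv)] $\Phi^{n+1}\Vv=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\Kk=(\Phi\Vv)(-H)$.

(i) We must show that $\Kk(-jH)$ is acyclic for $0\le j\le n$. For $j\ge1$ this holds because $(\pi^*\pi_*\Vv)(-jH)$ and $\Vv(-jH)$ are acyclic. For $j=0$, the evaluation map is bijective on $H^0$, so it suffices to see that its source and target have no higher cohomology. For $\Vv$ this is (U2). The group $H^q(\pi^*\pi_*\Vv)=H^q(\PP^1,\pi_*\Vv)$ vanishes for $q\ge2$, and for $q=1$ it embeds in $H^1(\Vv)=0$ by \eqref{leray}.

(ii) By (i) we may iterate $\Phi$. Lemma \ref{shift}, applied to $\Vv,\Phi\Vv,\dots,\Phi^n\Vv$, gives
\[
R^q\pi_*(\Vv(-H))\cong R^{q+n}\pi_*\bigl((\Phi^n\Vv)(-(n+1)H)\bigr),
\]
which is zero because $q+n>n$.

(iii) The functor $\pi_*$ turns the evaluation map into an isomorphism, so $\pi_*\Kk=0$. Together with (ii) for the Ulrich bundle $\Phi\Vv$, this gives
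\begin{equation}\label{zero}
R^q\pi_*\bigl((\Phi\Vv)(-H)\bigr)=0\qquad\text{for all $q$.}
\end{equation}
Now \eqref{syz} shows that $R^1\pi_*\Vv=0$. As $\Vv$ is arbitrary, $\pi^*\pi_*$ preserves short exact sequences of Ulrich bundles. By the snake lemma, so does $\Phi$.

(iv) Put $\Zz=\Phi^{n+1}\Vv$ and let $0\le j\le n$. Apply Lemma \ref{shift} to $\Phi^{n+1-j}\Vv,\dots,\Phi^{n+1}\Vv$. By \eqref{zero} for $\Phi^{n-j}\Vv$, all direct images of $\Zz(-(j+1)H)$ vanish. By the projection formula and \eqref{leray}, the bundle $\Zz(-bF)$ is then Ulrich, and so globally generated, for every integer $b$. But $H^0(\Zz(-bF))=H^0(\PP^1,(\pi_*\Zz)(-b))=0$ for $b\gg0$. Hence $\Zz=0$.
\end{proof}

For every $i\ge0$ put $\Uu_i=\Omega^i_{S|\PP^1}((i+1)H-F)$, so that $\Uu_i\ne0$ exactly when $i\le n$. This is the bundle denoted by $\Omega^i_{S|\PP^1}(i,i+1)$ in \cite{AHMP}.

\begin{lemma}\label{blocks}
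For every $i\ge0$, the bundle $\Uu_i$ is Ulrich and $\Phi\Uu_i\cong\Uu_{i+1}$.
\end{lemma}

\begin{proof}
The line bundle $\Uu_0=\Oo_S(H-F)$ is Ulrich by \eqref{van} and the acyclicity of $\Oo_{\PP^1}(-1)$. Take exterior powers in the Euler sequence $0\to\Omega^1_{S|\PP^1}(H)\to\pi^*\Ee\to\Oo_S(H)\to0$ and twist by $-F$. This gives, for all $i\ge0$,
\begin{equation}\label{euler}
0\to\Uu_{i+1}(-H)\to\pi^*\bigl((\wedge^{i+1}\Ee)(-1)\bigr)\to\Uu_i\to0.
\end{equation}
Lemma \ref{shift}, applied to $\Uu_{i+1},\dots,\Uu_{i+n+1}=0$, shows that all direct images of $\Uu_{i+1}(-H)$ vanish. Hence $(\wedge^{i+1}\Ee)(-1)\to\pi_*\Uu_i$ is an isomorphism, and it identifies the surjection in \eqref{euler} with the evaluation map. Both assertions now follow by induction on $i$ from Lemma \ref{phi}(i).
\end{proof}

\begin{lemma}\label{step}
For every Ulrich bundle $\Vv$ on $S$ there are an Ulrich bundle $\Ww$, an integer $m\ge0$ and an exact sequence
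\[
0\to\Uu_0^{\oplus m}\to\Vv\to\Phi\Ww\to0.
\]
\end{lemma}

\begin{proof}
Take \eqref{syz} for the Ulrich bundle $\Vv^D=\Vv^\vee(H+(c-2)F)$, dualize it and twist by $(c-2)F$. We obtain
\begin{equation}\label{cosyz}
0\to\Vv(-H)\to\pi^*\Gg\to\Ww\to0,
\end{equation}
where $\Gg=(\pi_*\Vv^D)^\vee(c-2)$, and $\Ww=(\Phi(\Vv^D))^D$ is Ulrich by (U3) and Lemma \ref{phi}(i). Put $\Nn=\pi_*(\Vv(-H))$. By Lemma \ref{phi}(ii), the direct image
\[
0\to\Nn\to\Gg\to\pi_*\Ww\to0
\]
of \eqref{cosyz} is exact. Thus the surjection in \eqref{cosyz} is the composite of two surjections
\[
\pi^*\Gg\to\pi^*\pi_*\Ww\to\Ww,
\]
with kernels $\pi^*\Nn$ and $(\Phi\Ww)(-H)$ respectively. Its kernel is therefore an extension
\[
0\to\pi^*\Nn\to\Vv(-H)\to(\Phi\Ww)(-H)\to0.
\]
Since $\Vv(-H)$ is acyclic, so is the vector bundle $\Nn$, by \eqref{leray}. Hence $\Nn\cong\Oo_{\PP^1}(-1)^{\oplus m}$ for some $m$, and it remains to twist by $H$.
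\end{proof}

We can now prove \cite[Theorem 4.7]{AHMP}, which is Theorem 3.7 in the first arXiv version.

\begin{theorem}\label{main}
The Ulrich bundles on $S$ are exactly the vector bundles $\Vv$ that have a filtration
\[
0=\Bb_0\subset\Bb_1\subset\dots\subset\Bb_{n+1}=\Vv,\qquad
\Bb_{i+1}/\Bb_i\cong\Uu_i^{\oplus m_i},
\]
for some integers $m_0,\dots,m_n\ge0$. For $0\le i\le n$ the bundle $\Omega^i_{S|\PP^1}$ is $\mu$-stable, hence stable. The sheaf $\bigoplus_{i=0}^n\Uu_i^{\oplus m_i}$ is the Jordan-H\"older graded sheaf of $\Vv$.
\end{theorem}

\begin{proof}
A bundle with such a filtration is Ulrich by Lemma \ref{blocks} and (U1).

Conversely, let $\Vv_0=\Vv$ be Ulrich. Repeated use of Lemma \ref{step} gives Ulrich bundles $\Vv_1,\dots,\Vv_{n+1}$ and exact sequences $0\to\Uu_0^{\oplus m_i}\to\Vv_i\to\Phi\Vv_{i+1}\to0$ for $0\le i\le n$. Apply $\Phi^i$ to the $i$-th one. By Lemmas \ref{phi}(iii) and \ref{blocks} we get
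\[
0\to\Uu_i^{\oplus m_i}\to\Phi^i\Vv_i\to\Phi^{i+1}\Vv_{i+1}\to0.
\]
So there is a chain of surjections
\[
\Vv=\Vv_0\to\Phi\Vv_1\to\Phi^2\Vv_2\to\dots\to\Phi^{n+1}\Vv_{n+1},
\]
whose last term is zero by Lemma \ref{phi}(iv). The subbundles $\Bb_i=\ker(\Vv\to\Phi^i\Vv_i)$ form the required filtration.

Next, suppose that $\Omega^i_{S|\PP^1}$, or equivalently its twist $\Uu_i$, is not $\mu$-stable. By Theorem \ref{ch}, $\Uu_i$ is an extension of two nonzero Ulrich bundles. Filtering both of them, we obtain a filtration of $\Uu_i$ by Ulrich bundles with successive quotients $\Uu_{j_1},\dots,\Uu_{j_s}$, where $s\ge2$ and all $j_t\le n$. Since $\Phi$ is exact, for each $k\ge0$ the bundle $\Phi^k\Uu_i\cong\Uu_{i+k}$ has a filtration with quotients $\Uu_{j_1+k},\dots,\Uu_{j_s+k}$. The largest $k$ with $\Phi^k\Uu_i\neq0$ therefore equals both $n-i$ and $n-\min_t j_t$. Hence some $j_t$ equals $i$. That quotient already has the full rank of $\Uu_i$, which contradicts $s\ge2$.

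Finally, refine $\Bb_\bullet$ so that each quotient is a single $\Uu_i$. The quotients are stable and, by (U4), have the reduced Hilbert polynomial of $\Vv$. So the refinement is a Jordan-H\"older filtration, and its graded sheaf is $\bigoplus_i\Uu_i^{\oplus m_i}$. Every other Jordan-H\"older filtration has the same factors up to order \cite[Proposition 1.5.2]{HL}.
\end{proof}

\begin{remark}
The construction also computes the multiplicities. The sequences \eqref{cosyz} link $\Vv_i,\Vv_{i-1},\dots,\Vv_0$ as in Lemma \ref{shift}. Hence
\[
R^q\pi_*\bigl(\Vv(-(i+1)H)\bigr)\cong R^{q-i}\pi_*\bigl(\Vv_i(-H)\bigr),
\]
which is $\Oo_{\PP^1}(-1)^{\oplus m_i}$ for $q=i$ and zero otherwise. Thus $m_i=h^i(\Vv(F-(i+1)H))$, in agreement with the Beilinson table of \cite{AHMP}.
\end{remark}

\begin{remark}
Let $C$ be any smooth projective curve and $\Ee$ a bundle of rank $n+1$ on $C$ such that $H$ is very ample on $S=\PP(\Ee)$. Lemmas \ref{shift} and \ref{phi} hold with the same proofs. In Lemma \ref{blocks} one may replace $\Oo_{\PP^1}(-1)$ by any acyclic bundle on $C$. In Lemma \ref{step} one replaces $\Oo_{\PP^1}(c-2)$ by $\omega_C\otimes\det\Ee$ and does not decompose $\Nn$. It follows that a bundle on $S$ is Ulrich if and only if it has a filtration with
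\[
\Bb_{i+1}/\Bb_i\cong\Omega^i_{S|C}((i+1)H)\otimes\pi^*\Nn_i\qquad(0\le i\le n)
\]
for some acyclic bundles $\Nn_i$ on $C$. Ulrich bundles of this shape with $i=0$ and $i=1$ appear in \cite[Section 4]{Ho} and \cite[Section 4]{LM}.
\end{remark}

\begin{example}
The line bundle $\Uu_0$ is generated by its $c$ sections. Define $\Vv$ by
\[
0\to\Vv(-H)\to\Oo_S^{\oplus c}\to\Uu_0\to0.
\]
The argument for Lemma \ref{phi}(i) shows that $\Vv$ is Ulrich. The sequence has the form \eqref{cosyz} with $\Ww=\Uu_0$, and $\Nn=\ker(\Oo_{\PP^1}^{\oplus c}\to\Ee(-1))$ has rank $c-n-1$. The proof of Lemma \ref{step} thus gives the whole filtration in one step:
\[
0\to\Uu_0^{\oplus(c-n-1)}\to\Vv\to\Uu_1\to0.
\]
\end{example}

\end{document}
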